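# A computer-free proof of the Crisp–Sageev–Sapir eight-vertex theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisp, Sageev and Sapir used a computer to determine which right-angled Artin groups on at most eight generators contain a closed hyperbolic surface group. We give a short proof by hand. It also shows that when such a group has no surface subgroup, every finitely generated subgroup not containing $\mathbb Z^2$ is free.

## 1. Introduction

Let $K$ be a finite simple graph with vertex set $V$. The right-angled Artin group $A=A(K)$ is generated by $V$, with the relations that adjacent vertices commute. A *surface group* is the fundamental group of a closed surface of negative Euler characteristic.

### The forbidden graphs

Take a 4-cycle whose two nonadjacent pairs are $e$ and $f$.

- A *short arm over $e$* is a new vertex adjacent to both vertices of $e$ and to exactly one vertex of $f$.
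- A *long arm over $e$* is a pair $(p,m)$ of adjacent new vertices. The vertex $p$ is adjacent to both vertices of $e$ and to neither vertex of $f$. The vertex $m$ is adjacent to exactly one vertex of $e$ and exactly one of $f$.

An *armed square* $[e,f;\,u;\,v]$ consists of the 4-cycle, an arm $u$ over $e$ and an arm $v$ over $f$, with no edges between the arms. There are six armed squares up to isomorphism. Their names and vertex labels in [CSS] are as follows.

| Graphs | $e$ | $f$ | $u$ | $v$ |
|---|---|---|---|---|
| $P_2(6)$ | $\{1,3\}$ | $\{5,6\}$ | $2$ | $4$ |
| $P_1(7),\ P_2(7)$ | $\{6,7\}$ | $\{3,5\}$ | $(1,2)$ | $4$ |
| $P_2(8),\ P_3(8),\ P_4(8)$ | $\{0,6\}$ | $\{1,7\}$ | $(2,4)$ | $(3,5)$ |

The graph $P_2(6)$ is the complement of the six-vertex path. The *forbidden graphs* of [CSS] are:

- the cycles of length at least 5;
- the prism $P_1(6)$, which is the complement of the 6-cycle;
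- the armed squares;
- the graph $P_1(8)$ on $\{0,\dots,7\}$, whose edges are all those between $\{1,3,5\}$ and $\{0,6,7\}$, together with $06$, $20$, $21$, $23$, $43$, $45$, $46$.

**Theorem.** *If $K$ has at most eight vertices, the following are equivalent.*

1. *$K$ has no forbidden induced subgraph.*
2. *Every finitely generated subgroup of $A(K)$ that does not contain $\mathbb Z^2$ is free.*
3. *$A(K)$ contains no surface group.*

### Previous work

Servatius, Droms and Servatius [SDS] proved that $A(K)$ contains a surface group when $K$ is a cycle of length at least 5. Kim [K1] proved the same for the complements of these cycles, and Bell [Be] shortened Kim's proof.

The equivalence of (1) and (3) is due to Crisp, Sageev and Sapir. Their main theorem [CSS, Theorem 1.2] is (1)⇒(3), and their Section 7 proves the converse. For the main theorem they develop a theory of curve diagrams on surfaces, with notions of effective content, nuclear sets and dense sets. They derive twelve reduction conditions and run them by computer over the 12,346 graphs on eight vertices. Kim [K2] independently obtained relative versions of some of the reductions. To my knowledge, the computer-assisted argument is the only previous proof.

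### What is new

The proof below uses no computer, no enumeration of graphs and no result of [CSS].

- Sections 2 and 3 derive three rules from elementary Bass–Serre theory.
- Section 4 finds a join of two non-complete subgraphs that leaves at most four other vertices.
- Section 5 shows that these vertices must produce a forbidden graph.
- Section 6 proves the converse by one construction, in place of the graph-by-graph verifications of [CSS].

The statement in [CSS] also records that their reduction moves succeed on the graphs in (1). That clause describes their method, which our three rules replace.

Assertion (2) appears to be new. It answers [CSS, Problem 1.9] for graphs with at most eight vertices: if there is no surface subgroup, then every hyperbolic subgroup is free. This covers the eight-vertex graph proposed there as a test case.

Several ideas are borrowed. Exploiting the scarcity of commuting elements, and building surfaces by doubling planar ones, come from [CSS]. Working relative to clique subgroups comes from [K2]. Lemma 5 is a known argument of Roussel–Rubio type (see [TV]), which we reprove.

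### Notation

We identify vertex sets with induced subgraphs and write $x\sim y$ for adjacency. Cliques may be empty.

A set $X$ is *complete* to $Y$ if every vertex of $X$ is adjacent to every vertex of $Y$. We then write $X*Y$ for their union. The graph $K$ is a *join* if $V=X*Y$ with $X$ and $Y$ nonempty.

Let $X^\perp$ be the set of vertices complete to $X$. Let $N(R)$ be the set of vertices outside $R$ with a neighbour in $R$. We say that $R$ *sees a clique in* $X$ if $N(R)\cap X$ is a clique. A *separator* is a set $U$ such that $K-U$ is disconnected.

A *hole* is an induced cycle of length at least 4. The prefix *anti* refers to the complement graph, as in antipath, antihole and anticonnected.

Finally, $A_X=\langle X\rangle\le A$, and $r_X\colon A\to A_X$ is the retraction that kills the other generators.

## 2. Tight subgroups

We use Grushko's theorem, basic Bass–Serre theory [Se], and two classical facts. The group $A$ is torsion-free, and any two non-commuting elements of $A$ generate a free group of rank two (Baudisch [Ba]). In particular, roots in $A$ are unique.

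If $g$ is conjugate into both $A_X$ and $A_Y$, then applying $r_X$ shows that $g$ is conjugate into $A_{X\cap Y}$. So there is a smallest set $X$, the *support* $\operatorname{supp}g$, such that $g$ is conjugate into $A_X$. Clearly $\operatorname{supp}r_X(g)\subseteq X\cap\operatorname{supp}g$. Also $\operatorname{supp}g^n=\operatorname{supp}g$ for $n\ne0$, since $g^n\in A_X$ implies $r_X(g)^n=g^n$ and hence $g\in A_X$.

Call $g$ *flat* if its support is a clique. A flat commutator is trivial, because clique subgroups inject into the abelianization of $A$. Thus a subgroup consisting of flat elements is abelian.

Every subgroup $H\le A$ not containing $\mathbb Z^2$ has the following properties.

**(H1)** Two nontrivial elements of $H$ commute if and only if they have a common nontrivial power. Hence commuting is an equivalence relation on $H\setminus\{1\}$, and equivalent elements have the same support.

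**(H2)** Two nontrivial normal subgroups of $H$ intersect nontrivially. Otherwise they would commute, contradicting (H1).

**(H3)** If $H$ is nonabelian, so is every nontrivial normal subgroup. Indeed, by (H1) each $x\neq1$ fails to commute with some $y\in H$. By Baudisch's theorem, $x$ then fails to commute with $yxy^{-1}$.

**Definition.** A subgroup $H\le A$ is *tight* if it is nonabelian, does not contain $\mathbb Z^2$, and is not a free product of two nontrivial subgroups with every flat element of $H$ conjugate in $H$ into one of them.

Conjugates of tight subgroups are tight. For $H\le A_X$, tightness means the same in $A_X$ as in $A$, since supports agree. We do not require finite generation.

**Lemma 1.** *Let a tight subgroup $H$ act on a tree without inversions, so that every flat element of $H$ fixes a vertex.*

*(a) $H$ preserves a subtree, possibly a point, whose edge stabilizers are all nontrivial.*

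*(b) Let $H_v$ be a nonabelian vertex stabilizer. Let $\rho\colon H_v\to A$ be an injective homomorphism that sends flat elements, and elements fixing an edge at $v$, to flat elements. Then $\rho(H_v)$ is tight.*

*(c) Some tight subgroup $H'\le H$ preserves a subtree in which every edge is fixed by a non-flat element of $H'$.*

*Proof.* (a) Collapse all edges with nontrivial stabilizer. The resulting action expresses $H$ as a free product of vertex stabilizers and infinite cyclic groups, with every flat element conjugate into a factor. By tightness only one factor is nontrivial, and it is not cyclic. So $H$ fixes a vertex. Take the preimage of that vertex.

(b) Suppose not. Then $H_v$ acts on the tree $\mathcal S$ of a nontrivial free product, and every element with flat image fixes a vertex of $\mathcal S$. The stabilizer of an edge at $v$ consists of such elements, so it is abelian. It therefore fixes a vertex of $\mathcal S$, because a nontrivial element fixes at most one.

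We may thus replace $v$ and its translates equivariantly by copies of $\mathcal S$, attaching each old edge at a vertex fixed by its stabilizer. Now collapse all the old edges. In the resulting $H$-tree, edge stabilizers are trivial, flat elements fix vertices, and $H_v$ fixes no vertex. This contradicts (a).

(c) Collapse all edges fixed by a non-flat element. If the new tree has a nonabelian vertex stabilizer $H'$, then $H'$ is tight by (b), and we take the preimage of the vertex. Otherwise, the subtree of the new tree given by (a) contains an edge. Its vertex stabilizers generate a nontrivial normal subgroup, which is abelian by (H1). This contradicts (H3). ∎

We now begin the proof of (1)⇒(2). Suppose that (2) fails. By Grushko's theorem, $A$ has a finitely generated, noncyclic, freely indecomposable subgroup not containing $\mathbb Z^2$. This subgroup is tight. Passing to an induced subgraph, we may assume throughout Sections 3–5 that $K$ is *minimal*:

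> $A$ contains a tight subgroup, but no $A_X$ with $X\ne V$ does.

We must show that $K$ has a forbidden induced subgraph.

## 3. Three rules

This section does not use the bound on $|V|$.

For $U\subseteq V$, the presentation of $A$ splits it as a star-shaped graph of groups. The central group is $A_U$. Each component $R$ of $K-U$ contributes an edge with group $A_{N(R)}$, leading to a leaf with group $A_{R\cup N(R)}$. Let $\mathcal T_U$ be the Bass–Serre tree, and let $o$ be its base vertex, with stabilizer $A_U$. Every clique lies in $U$ or in some $R\cup N(R)$. So flat elements fix vertices, and Lemma 1 applies.

**Lemma 2.** *Let $U=\Gamma*W$ with $\Gamma\ne V$, and suppose that every component of $K-U$ sees a clique in $\Gamma$. If $H$ is tight and $H\cap A_U$ is nonabelian, then $r_\Gamma$ is not injective on $H\cap A_U$. Equivalently, $H\cap A_W\neq1$.*

*Proof.* Otherwise Lemma 1(b), with $v=o$ and $\rho=r_\Gamma$, gives a tight subgroup of $A_\Gamma$. This contradicts minimality. ∎

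Call $X\subseteq V$ *active* if $A_X$ contains a non-flat element of some tight subgroup. Equivalently, $X$ contains the support of such an element. Supersets of active sets are active, and cliques are not active.

Call $X$ *convex* if every component of $K-(X\cup X^\perp)$ sees a clique in $X$.

**Proposition 3.** *$K$ is not a join, every separator is active, and the following rules hold.*

**(R1)** *A convex set $X\ne V$ is not active.*

**(R2)** *Suppose that $X$ is active and that every vertex of $X$ is equal or adjacent to every vertex of $Y$. Then $X\cap(Y\cup R)$ is active for some component $R$ of $K-Y$.*

**(R3)** *Let $V=P\sqcup Q\sqcup(X*\Gamma*Y)$, where $P$ and $Q$ are nonempty and have no edges between them. Suppose that $P$ has no neighbour in $Y$, and that every component of $P\cup Q$ sees a clique in $\Gamma$. Then either $X$ is active, or $N(R)\cap N(R')$ is active for some components $R$ of $P$ and $R'$ of $Q$.*

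*Proof.* Suppose that $V=X*Y$ with both sets nonempty. By Lemma 2, a tight subgroup meets both $A_X$ and $A_Y$ nontrivially. It then contains $\mathbb Z^2$, which is impossible. So $K$ is not a join. That separators are active follows from (R3) with $\Gamma=Y=\varnothing$.

(R1) Suppose that $H$ is tight and $h\in H\cap A_X$ is non-flat. Put $U=X*X^\perp$. Since $H$ contains no $\mathbb Z^2$, we have $H\cap A_{X^\perp}=1$. By Lemma 2, the stabilizer $H_o=H\cap A_U$ is abelian, so $H$ does not fix $o$.

Consider the subtree of $\mathcal T_U$ from Lemma 1(a). If it contains $o$, it contains an edge at $o$. If not, $H_o$ fixes the path from $o$ to it. In both cases some $k\in H_o\setminus\{1\}$ fixes an edge. By (H1),
$$\operatorname{supp}h=\operatorname{supp}k\subseteq X\cap N(R)$$
for some component $R$ of $K-U$. This set is a clique, a contradiction.

(R2) Let $H$ be tight and let $h\in H\cap A_X$ be non-flat. Let $Z\subseteq\mathcal T_Y$ be the fundamental star. Every generator fixes a vertex of $Z$, so $A_XZ$ is an $h$-invariant subtree. Since $A_X$ commutes with $A_Y$, the stabilizers of its edges lie in $A_Y$ and commute with $h$.

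Suppose that $h$ fixes no vertex. Its axis lies in $A_XZ$ and also in the subtree from Lemma 1(a). So $h$ commutes with a nontrivial element of $H$ that fixes an edge. By (H1), a nontrivial power of $h$ fixes that edge, which is absurd. Hence $h$ fixes a vertex. As $X$ is not a clique, $Y\neq V$, and so $\operatorname{supp}h\subseteq Y\cup R$ for some component $R$.

(R3) Put $U=X*\Gamma*Y$. By Lemma 1(c), some tight $H$ preserves a subtree of $\mathcal T_U$ whose edges are all fixed by non-flat elements of $H$. This subtree has an edge coming from a component of $Q$. Otherwise $H$ would fix a vertex of $\mathcal T_{U\cup P}$, contrary to minimality. Likewise it has an edge coming from a component of $P$.

So two edges of different kinds meet. After conjugating $H$, we may assume that they meet at $o$. This gives non-flat elements $h,k\in H_o$ with
$$\operatorname{supp}h\subseteq N(R),\qquad \operatorname{supp}k\subseteq N(R'),$$
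where $R$ is a component of $P$ and $R'$ is a component of $Q$.

If $H_o$ is abelian, the two supports are equal, and $N(R)\cap N(R')$ is active. Suppose that $H_o$ is nonabelian. On $H_o$, the map $r_\Gamma$ has nontrivial kernel by Lemma 2, and $r_Y$ kills $h$. The two kernels intersect in $H\cap A_X$, which is nonabelian by (H2) and (H3). So $X$ is active. ∎

## 4. Two convex sets

The rest of the proof of (1)⇒(2) is graph theory. Assume for a contradiction that $|V|\le8$ and that $K$ has no forbidden induced subgraph. Then:

> $K$ has no hole or antihole on five or more vertices, and no induced antipath on six vertices.

Indeed, that antipath is $P_2(6)$. The 5-antihole is a hole, the 6-antihole is the prism, and longer antiholes contain $P_2(6)$.

Since $K$ is not a join, $N(v)$ is a separator for every vertex $v$.

**Lemma 4.** *Every separator has at least three vertices. In particular, every degree is at least 3.*

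*Proof.* Separators are not cliques. So if the lemma fails, a smallest separator is a nonadjacent pair $S=\{x,y\}$, and every component of $K-S$ is adjacent to both $x$ and $y$. Any induced $x$–$y$ path forms a hole with an induced path through another component. It therefore has length 2 and passes through $S^\perp$. Thus $S$ is convex, contradicting (R1). ∎

Call $T\subseteq V$ *maximal* if it is maximal under inclusion among the nonempty anticonnected sets for which $T^\perp$ is not a clique. Such sets exist, since $N(v)$ is never a clique.

**Lemma 5.** *Let $T$ be maximal, $C=T^\perp$ and $D=V\setminus(T\cup C)$. Then every component of $D$ sees a clique in $C$.*

*Proof.* Each $d\in D$ has a non-neighbour in $T$, so $T\cup\{d\}$ is anticonnected. By maximality, $d$ sees a clique in $C$. If the lemma fails, there is therefore an induced path $c,d_1,\dots,d_k,c'$ with $c,c'\in C$, all $d_i\in D$, and $k\ge2$.

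Take a shortest antipath from $d_1$ to $d_2$ with interior in $T$. Suppose that it has a single interior vertex $t$. Then $t$, together with the path from $c$ to the next neighbour of $t$, is a hole on at least five vertices. So the antipath has at least two interior vertices. Add $c'$ to it if $k\geq3$, or both $c$ and $c'$ if $k=2$. This gives an antihole on at least five vertices, a contradiction. ∎

**Lemma 6.** *There are nonempty sets $E$ and $F$, complete to each other, with the following properties. Partition the other vertices into*

- *$\alpha$: those complete to $E$ but not to $F$;*
- *$\beta$: those complete to $F$ but not to $E$;*
- *$\gamma$: those complete to both;*
- *$\delta$: those complete to neither.*

*(a) Every vertex of $E$ has a non-neighbour among the other vertices of $E$, and likewise for $F$. In particular, $|\alpha|+|\beta|+|\gamma|+|\delta|\le4$.*

*(b) Connected subsets of $\alpha\cup\delta$ see cliques in $F$, and connected subsets of $\beta\cup\delta$ see cliques in $E$. Thus $E$ and $F$ are convex, and neither is active.*

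*(c) The sets $\alpha$ and $\beta$ are nonempty. Every vertex of either one is joined to a vertex of the other by an antipath with interior in $\gamma$.*

*(d) If $\gamma$ is not a clique, then $|\alpha|=|\beta|=1$, $\delta=\varnothing$, and each of the two vertices of $\alpha\cup\beta$ sees a clique in $\gamma$.*

*Proof.* Take $T,C,D$ as in Lemma 5. Let $F$ be the union of the nonadjacent pairs in $C$. Then $F^\perp=T\cup(C\setminus F)$, and each vertex of $C\setminus F$ is adjacent to all other vertices of $F^\perp$. Consequently,

$$\text{every nonadjacent pair in }F^\perp\text{ lies in }T.\tag{$*$}$$

Since $K$ is not a join, $D$ has a component $R$. By Lemma 5, some $c\in C$ has no neighbour in $R$. So $N(R)$ is a separator and contains a nonadjacent pair $a,a'$. By Lemma 5 again, this pair lies in $T$. A shortest $a$–$a'$ path through $R$ forms a hole with $c$. Hence some $p\in R$ is adjacent to both $a$ and $a'$.

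The vertex $p$ sees a clique in $F$, so it has a non-neighbour in every anticomponent of $F$. Thus $F\cup\{p\}$ is anticonnected, and it is complete to $\{a,a'\}$. Extend it to a maximal set $T'$, and let $E$ be the union of the nonadjacent pairs in $(T')^\perp$.

Now $F\subseteq T'$, and $E\subseteq T$ by $(*)$. The situation is therefore symmetric in $E$ and $F$. Part (a) is clear. Since $D=\alpha\cup\delta$, part (b) follows from Lemma 5 and (R1).

For (c), first note that $p\in\alpha$. Every vertex of $\alpha$ has a non-neighbour in the anticonnected set $T$, and $E\subseteq T\subseteq E\cup\beta\cup\gamma$. So it is joined to $E$ by an antipath through $T$. The vertex just before this antipath first enters $E$ lies in $\beta$. Stop at the first vertex in $\beta$. The other half of (c) is symmetric.

For (d), counting vertices gives $|\gamma|=2$, $|\alpha|=|\beta|=1$ and $\delta=\varnothing$. By $(*)$ we have $\gamma\subseteq T$. Since $T$ is anticonnected and $E$ is complete to $\gamma$, the vertex of $\beta$ is not complete to $\gamma$. The same holds for $\alpha$ by symmetry. ∎

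Call a vertex of $\alpha$ *twisted* if it has a neighbour in $F$. Call a vertex of $\beta$ *twisted* if it has a neighbour in $E$.

**Lemma 7.** *Suppose that an induced antipath from $p\in\alpha$ to $q\in\beta$ has $k$ interior vertices, all in $\gamma$, and has $t$ twisted ends. Then $k+t\le1$. In particular, nonadjacent $p$ and $q$ are not both twisted.*

*Proof.* If $p$ is untwisted, extend the antipath beyond $p$ by any vertex of $F$. If $p$ has a neighbour $b\in F$, choose $b'\in F\setminus\{b\}$ nonadjacent to $b$. Then $p\not\sim b'$ by Lemma 6(b), and we extend by $b',b$. Do the same at $q$, using $E$. The result is an induced antipath on $4+k+t$ vertices. ∎

## 5. Finding a forbidden graph

Throughout this section, $a,a'$ denote vertices of $E$, and $b,b'$ denote vertices of $F$. "By symmetry" refers to exchanging $(E,\alpha)$ with $(F,\beta)$.

### Step 1. There are no edges between $\alpha$ and $\beta$

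Suppose that $p\in\alpha$ and $q\in\beta$ are adjacent. The sets
$$X=E\cup\{q\},\qquad Y=F\cup\{p\}$$
are complete to each other. Since $E$, $F$ and single vertices are not active, (R2) gives:

> **(†)** If $X$ is active, then $K-X^\perp$ contains a path from $q$ to $E$. If $Y$ is active, then $K-Y^\perp$ contains a path from $p$ to $F$.

In particular, we cannot have both $N(p)=X$ and $N(q)=Y$.

**Case A: $p$ and $q$ have a common non-neighbour $g\in\gamma$.**

By Lemma 7, neither $p$ nor $q$ is twisted. So by (†) there is a further vertex $x$ adjacent to one of them, say $x\sim p$. This accounts for all eight vertices, and $|E|=|F|=2$.

We claim that *$x$ is complete to $F$, or has no neighbour in $F\cup\{g\}$*. Suppose that $x\not\sim b'$.

First suppose that $x\sim g$. If $x\not\sim q$, then $x,p,q,b',g$ is a hole. If $x\sim q$, then $x,b',p,g,q,a$ is an induced antipath or an antihole. Hence $x\not\sim g$.

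Next suppose that $x\sim b$. Since $x$ has degree at least 3, we can choose $a$ so that $x$ is adjacent to at least one of $a$ and $q$. If it is adjacent to both, then $b,b',x,g,q,a$ is an induced antipath. Otherwise we have the armed square
$$[\{b,p\},\{a,q\};\ x;\ (b',g)].$$
This proves the claim.

The first alternative of the claim gives $N(p)\subseteq Y^\perp$. The second gives $N(\{p,x\})\subseteq X\subseteq Y^\perp$. In either case, $Y$ is not active by (†). Hence $N(q)\ne Y$, which forces $x\sim q$.

The symmetric argument now shows that $X$ is not active. This excludes the second alternative, in which $X$ would contain a separator. So $x$ is complete to $F$, and by symmetry to $E$. Since $K$ is not a join, $x\not\sim g$.

Apply (R3) with $P=\{p\}$, $Q=\{g\}$ and the join $X*\{x\}*F$. It says that $X$ or $N(p)\cap N(g)=E$ is active, a contradiction.

**Case B: $p$ and $q$ have no common non-neighbour in $\gamma$.**

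By Lemma 7, no antipath with interior in $\gamma$ joins $p$ to $q$. Lemma 6(c) and counting then give $|E|=|F|=2$, $\gamma=\delta=\varnothing$, and
$$\alpha=\{p,p'\},\qquad\beta=\{q,q'\},\qquad p\not\sim q',\qquad p'\not\sim q.$$

*Suppose that $p'\sim q'$.* If $p\sim p'$, these two vertices have a common non-neighbour $b'$ by Lemma 6(b). Then $q',p,b',p',q$ is an antihole when $q\not\sim q'$. When $q\sim q'$, a common non-neighbour of $q$ and $q'$ in $E$ completes it to an antihole. Hence $p\not\sim p'$, and by symmetry $q\not\sim q'$.

By (†), applied to both edges $pq$ and $p'q'$, each of these edges has a twisted end. Say $q$ is twisted. By Lemma 7, $p'$ is untwisted. So $q'$ is twisted, and therefore $p$ is untwisted. We obtain the armed square
$$[\{b,p\},E;\ q;\ (p',q')].$$

*Suppose that $p'\not\sim q'$.* By Lemma 7 and symmetry, we may assume that $p'$ is untwisted. Its degree then forces $p'\sim p$. It follows that $q$ is untwisted: if $q\sim a$, then $a,a',q,p',b',p$ is an induced antipath, where $b'$ is a non-neighbour of $p$.

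The vertex $p$ is also untwisted. Otherwise $q'$ would be untwisted by Lemma 7, and the mirror image of the preceding argument would show that $p$ is untwisted.

Thus $X=N(\{p,p'\})$ is a separator, so it is active. The path given by (†) can only begin $q,q',a$ for some $a\in E$. We obtain the armed square
$$[\{a,q\},\{b,p\};\ q';\ (a',p')].$$

Both cases are impossible, which completes Step 1.

### Step 2. The two sides

We show that every component of $K-(E\cup\gamma\cup F)$ meets exactly one of $\alpha$ and $\beta$.

If a component met neither, it would lie in $\delta$. By Lemma 6(b) and (d), its neighbourhood would be a clique separator.

If a component met both, take a shortest path in it from some $p\in\alpha$ to some $q\in\beta$. By Step 1, its interior is a nonempty subset of $\delta$. By Lemma 6(b), some $a'$ has only $p$ as a neighbour on the path, and some $b'$ has only $q$. Adding $a'$ and $b'$ gives a hole on at least five vertices.

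Let $P$ be the union of the components meeting $\alpha$, and let $Q$ be the union of those meeting $\beta$. Every component sees a clique in $\gamma$, by Lemma 6(d) and Step 1. Together with Lemma 6(b), this shows that $N(R)\cap N(R')$ is a clique for all components $R$ of $P$ and $R'$ of $Q$.

Neither $E$ nor $F$ is active. So (R3), applied to $E*\gamma*F$ in both directions, gives:

> $P$ has a neighbour in $F$, and $Q$ has a neighbour in $E$.

### Step 3. Each side contains an arm

We claim that *if no vertex of $\alpha$ is twisted, then some $m\in P\cap\delta$ has neighbours in each of $\alpha$, $E$ and $F$*. The symmetric statement then holds for $Q$.

Assume that no vertex of $\alpha$ is twisted. By Step 2, $P\cap\delta$ has a neighbour in $F$. So it is nonempty, and it has at most two vertices.

*Suppose that $P\cap\delta=\{m\}$.* Then $m$ has neighbours in $F$ and in $\alpha$, and $|\alpha|+|\gamma|\le2$. Assume that $m$ has no neighbour in $E$, and put
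$$X=N(m)\subseteq\alpha\cup\gamma\cup F,\qquad Y=N(\alpha)\subseteq E\cup\gamma\cup\{m\}.$$

These sets satisfy the hypothesis of (R2). For a vertex of $Y\cap\gamma$, this holds because $\alpha$ and $\gamma$ are then adjacent single vertices. For the other vertices of $Y$ it is clear.

Let $R$ be a component of $K-Y$. If $R$ meets $\alpha$, then it is a connected subset of $\alpha$, hence a clique, and $X\cap(Y\cup R)$ is a clique. Otherwise $X\cap(Y\cup R)$ lies in the clique $\gamma\cup(N(m)\cap F)$. This contradicts (R2).

*Suppose that $P\cap\delta=\{m,m'\}$.* Then $|E|=|F|=2$, $\gamma=\varnothing$, $\alpha=\{p\}$ and $Q=\{q\}$. By Step 2, $q$ is twisted.

If $m\not\sim m'$, then $m$ has the required neighbours, by Lemmas 4 and 6(b). If $m\sim m'$, the same lemmas give $N(\{m,m'\})=\{a,b,p\}$ for some $a$ and $b$. A shortest $b$–$p$ path through $\{m,m'\}$ forms a hole with $a'$. So one of the two vertices, say $m$, is adjacent to both $b$ and $p$.

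If $m\sim a$, the claim holds. Otherwise $m'\sim a$. By its degree, $m'$ is adjacent to at least one of $b$ and $p$. It must be adjacent to both, since otherwise we have the armed square
$$[\{b,p\},E;\ (m,m');\ (b',q)].$$
So $m'$ has the required neighbours.

### Step 4. Conclusion

By Step 1 and Lemma 7, $\alpha$ and $\beta$ do not both contain twisted vertices. If neither does, Step 3 gives two vertices on each side. Then $|E|=|F|=2$, and $K$ is an armed square with two long arms.

By symmetry, it remains to consider the case where some $q\in\beta$ is twisted and no vertex of $\alpha$ is. Take $m$ from Step 3, with neighbours $p\in\alpha$ and $b\in F$. Choose $b'\in F\setminus\{b\}$ nonadjacent to $b$, so that $m\not\sim b'$. The sets $N(m)\cap E$ and $N(q)\cap E$ are nonempty cliques, and $|E|\le3$.

If some nonadjacent pair $e\subseteq E$ meets both cliques, we have the armed square
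$$[e,\{b,b'\};\ (p,m);\ q].$$

Otherwise, by Lemma 6(a), the two cliques are disjoint and complete to each other. Again by Lemma 6(a), $E=\{a_1,a_2,a_3\}$, where the cliques are $\{a_1\}$ and $\{a_2\}$ respectively, and $a_1a_2$ is the only edge in $E$. Then $K$ is $P_1(8)$, with
$$(0,1,2,3,4,5,6,7)=(a_2,\,b',\,q,\,b,\,m,\,p,\,a_1,\,a_3).$$

This contradiction proves (1)⇒(2). A surface group is finitely generated, is not free, and does not contain $\mathbb Z^2$. Hence (2)⇒(3). ∎

## 6. The forbidden graphs give surface subgroups

For (3)⇒(1), it suffices to find a surface group in $A(K)$ when $K$ is forbidden. Long cycles and the prism are covered by the results of [SDS] and [K1] stated in Section 1. One construction handles the other seven graphs.

**Two building blocks.** In the free group on $s,t$, the elements $t_i=s^its^{-i}$ freely generate a free subgroup. Consider the identities
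$$(t_0t_1^{-1})\cdot t_1\cdot t_0^{-1}=1,\qquad (t_0t_1^{-1})\cdot(t_1t_2^{-1})\cdot t_2\cdot t_0^{-1}=1.$$
Sending boundary loops to the displayed factors embeds the fundamental groups of a three-holed sphere $\Pi$ and a four-holed sphere $\Sigma$. In each case, two boundary curves go to conjugates of $t^{\pm1}$, and the rest go to conjugates of $[t,s]$.

**A splitting of $A(K)$.** Let $K$ be an armed square with $e=\{a,a'\}$ and $f=\{b,b'\}$. The *tip* of a short arm is its vertex, and the tip of a long arm $(p,m)$ is $m$. Choose labels so that the tip of the arm over $e$ has neighbourhood $e*\{b\}$ if the arm is short, and $\{a\}*\{b,p\}$ if it is long.

Deleting the two tips leaves the square $e*f$ and one further square for each long arm. For the arm over $e$, that square is $e*\{b,p\}$, attached along $e*\{b\}$. Restoring a tip is an HNN extension whose stable letter centralizes the neighbours of the tip.

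So $A(K)$ splits as a graph of groups, with a vertex for each of these squares and a loop for each tip. Each vertex group is a product of two factors, and *each incident edge group has cyclic projection to one of the factors*. Realize this splitting as a graph of spaces.

**The surface.** Map $\Sigma$ to the vertex space of $A_e\times A_f$, using the above embedding in each coordinate. Give the two pairs of boundary curves opposite roles in the two coordinates. Take $t=b$ in $A_f$, and in $A_e$ take $t$ to be the neighbour of the arm over $f$. Two boundary curves then represent conjugates of
$$([a,a']^{\pm1},\,b^{\pm1})\in A_e\times\langle b\rangle.$$

If the arm over $e$ is short, these two curves are homotopic into the edge space of its tip.

If the arm is long, attach a copy of $\Pi$ to each of the two curves, by an annulus crossing the edge with group $A_e\times\langle b\rangle$. Map $\Pi$ to the vertex space of $A_e\times A_{\{b,p\}}$ as follows.

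- In the first coordinate, use the above embedding with $t=a$, sending the attached curve to the commutator.
- In the second coordinate, use an isomorphism sending the attached curve to $b^{\pm1}$.

The signs can be matched by inverting generators. The other two boundary curves of $\Pi$ are conjugate into $\langle a\rangle\times A_{\{b,p\}}$, which is the edge group of the tip.

Treat the other two boundary curves of $\Sigma$ in the same way, using the arm over $f$. We obtain a planar surface in which every boundary curve is homotopic into the edge space of a tip. Take two copies, mapped identically. Join corresponding boundary curves by annuli that run once along the loop of that tip. The result is a closed orientable surface $S$ with $\chi(S)<0$, and a homomorphism $\phi\colon\pi_1S\to A(K)$.

**Injectivity.** Lifting to universal covers gives an equivariant map from the tree dual to the annuli of $S$ to the Bass–Serre tree. It sends edges to edges.

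Suppose that two distinct edges at a vertex have the same image. Their stabilizers are distinct boundary subgroups of a copy of $\pi_1\Sigma$ or $\pi_1\Pi$, so they do not commute. But $\phi$ sends both into one edge stabilizer, which has cyclic projection to one factor of the vertex group. This is impossible, since both coordinates are injective on every piece.

So the map of trees is locally injective, and hence injective. An element of $\ker\phi$ therefore fixes every vertex. It lies in the group of a piece, and so it is trivial.

**The graph $P_1(8)$.** Write $v_i$ for the vertex labelled $i$. Use the same construction with $e=\{v_0,v_6,v_7\}$ and $f=\{v_1,v_3\}$. The pair $(v_5,v_4)$ serves as the long arm over $e$, and $v_2$ as the short arm over $f$. Take $b=v_3$, and in $A_e$ use the free subgroup with basis
$$a=v_6,\qquad a'=v_7v_0v_7^{-1}.$$
For $\Sigma$, take $t=a'$. Since $a'$ is conjugate to $v_0$, every boundary curve is conjugate into the required edge group. The proof of injectivity is unchanged.

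This proves (3)⇒(1) and completes the proof of the theorem. ∎
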